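\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}
\title{Improved Multi-Point Codes on Hermitian Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Feng-Rao construction turns an increasing sequence of divisors on the Hermitian curve over $\ff_{q^2}$ into a code with prescribed distance $\delta$. Duursma and Kirov showed that the two-point sequence $iP+Q$ saves up to about $q/2$ checks over the one-point sequence, and they observed by computer that no two-point sequence does better. We prove this observation for the order bounds, and we show that sequences with more points do much better. For every fixed ratio $0<\delta/q^2<1$, explicit sequences save on the order of $q^2$ checks over both the improved two-point codes and the known multi-point codes from pure gaps. For $\delta\to\infty$ with $\delta=o(q^2)$ they asymptotically halve the two-point redundancy. A lower bound for all sequences shows that this factor two is best possible for the Feng-Rao bound.
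\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} Hermitian curve $y^q+y=x^{q+1}$ over $\ff_{q^2}$ has $q^3+1$ rational points and genus $g=q(q-1)/2$. Goppa's construction gives codes of length about $q^3$ with distance at least $\delta$ and redundancy $\delta+g-1$. For $\delta<q^2$ fewer checks suffice, and several methods are known to find them.

Feng and Rao \cite{FR} start from a one-point code and leave out the checks that only exclude words of weight at least $\delta$. The resulting redundancy is computed in \cite{BO}. Matthews \cite{Mat} uses divisors supported on two points, and the distances of all such codes were found by Homma and Kim \cite{HK}. Duursma and Kirov \cite{DK} apply the first method along the two-point sequence $iP+Q$. This saves fewer than $q/2$ further checks. Their exhaustive computations indicate that $iP+Q$ is the best two-point sequence, a claim that they leave unproved.

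Larger supports have been studied with the pure gap bound of Carvalho and Torres \cite{CT}, see for example \cite{BQZ,ZZ}. The result closest to ours is due to Bartoli, Quoos and Zini \cite[Section 4]{BQZ}. With $s$ collinear points they save $\binom{s+1}{2}$ checks over Goppa's construction at the distance $\delta=(q-s)(q+1-s)$. Korchm\'aros and Nagy \cite{KN} obtain improvements from a place of degree three.

In this paper we give a family of multi-point sequences that depends on a parameter $u$ with $\sqrt\delta\le u\le q+1$. The codes of \cite{DK} are the case $u=q$, and the parameters of \cite{BQZ} appear at the other end of the range. For large $q$ and fixed $\delta/q^2<1$, the best $u$ lies strictly in between and improves on both ends by a positive multiple of $q^2$ (Corollary \ref{C:asym}). With places of degree three the same redundancy is reached at length $q^3$ or $q^3-1$ (Corollary \ref{C:full}). Table \ref{Tab:intro} gives an example.

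\begin{table}[ht]
\centering
\begin{tabular}{cl}
\toprule
Code & Construction\\
\midrule
$[512,473,\ge19]$ & Improved one-point code \cite{FR}\\
$[511,474,\ge19]$ & Improved two-point code \cite{DK}\\
$[512,477,\ge19]$ & Corollary \ref{C:full} with $u=7$\\
\bottomrule
\end{tabular}
\caption{Hermitian codes over $\ff_{64}$ with designed distance $19$}
\label{Tab:intro}
\end{table}

We then ask for the best sequence. Among two-point sequences it is $iP+Q$, for all $q$ and $\delta$ (Theorem \ref{T:twopoint}). Among all sequences, the least redundancy for $2\le\delta\le q^2$ is
\[
\delta\ln\frac{\min\{q,\delta\}}{\sqrt\delta}+O(\delta),
\]
and with two points the first term is twice as large (Corollary \ref{C:opt}).

These optimality statements concern distances that are certified by order bounds, which come with a decoding algorithm. They are not bounds for the actual distance of arbitrary codes. For large $q$, counting arguments (the Gilbert-Varshamov bound, see also \cite{XC}) give smaller redundancy in most of the range, but without an explicit code or a decoder. Shortened BCH codes have redundancy about $2\delta$, which is smaller than ours when $\delta/q^2$ is small.

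\section{Notation}

Let $P$ be the point at infinity of the Hermitian curve and let $Q$ be the origin. The class $H$ of a line section satisfies $H\sim(q+1)R$ for every rational point $R$, and the canonical class is $K\sim(q-2)H$. Every rational point has the Weierstrass semigroup
\[
\Lambda=\{iq+j(q+1): 0\le i\le q,\ j\ge0\},
\]
and every integer is uniquely of the form $iq+j(q+1)$ with $0\le i\le q$ and $j\in\ZZ$. We write $l(A)=\dim L(A)$. For a sum $D$ of distinct rational points, $C_\Omega(D,G)$ is the dual of the code obtained by evaluating $L(G)$ at $D$ \cite{Sti}. All implied constants are absolute.

Following Duursma and Park \cite{DP}, for a point $R$ we put
\[
\Gamma_R=\{A: L(A)\ne L(A-R)\}.
\]
This set is closed under linear equivalence and addition. It contains the effective divisors disjoint from $R$, and it does not contain $K+R$. The next lemma holds over any extension of $\ff_{q^2}$. Its second part is the main theorem of \cite{DP}.

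\begin{lemma}\label{L:chain}
Let $A_1,\dots,A_N\in\Gamma_R$ satisfy $A_{i+1}\ge A_i+R$, and let $Y\ge0$ be disjoint from $R$ and from $A_N-A_1$.
\begin{enumerate}
\item $A_i-Y\in\Gamma_R$ for all but at most $\deg Y$ indices $i$.
\item If $G+R-A_i\in\Gamma_R$ for all $i$, and if $Y\sim G-K+E$ with $E\ge0$ disjoint from $R$, then $\deg Y\ge N$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The function $\phi(A)=l(A)-l(A-Y)$ takes values in $[0,\deg Y]$. If $A'-A$ is effective and disjoint from $Y$, then $L(A)\cap L(A'-Y)=L(A-Y)$, so $\phi(A)\le\phi(A')$. Thus $\phi$ is nondecreasing along $A_1-R\le A_1\le A_2-R\le\dots\le A_N$. It increases from $A_i-R$ to $A_i$ whenever $A_i-Y\notin\Gamma_R$. This proves 1). In 2), no $A_i-Y$ lies in $\Gamma_R$, because $(A_i-Y)+(G+R-A_i)+E\sim K+R$.
\end{IEEEproof}

A \emph{step} passes from a divisor $G$ to $G+R$, for a rational point $R$. It is \emph{trivial} if $L(G+R)=L(G)$. Its Feng-Rao bound, in the form given by Beelen \cite{Bee}, is
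\[
\nu(G,R)=|\{\lambda\in\Lambda: G+R-\lambda R\in\Gamma_R\}|.
\]
It is zero exactly for trivial steps, and $\nu(G,R)\ge\deg(G-K)$ \cite[Section 5]{DP}. Let $R$ be outside $D$. The support $S$ of a word in $C_\Omega(D,G)\backslash C_\Omega(D,G+R)$ satisfies $S\sim G-K+E$ with $E\ge0$ disjoint from $R$. By the lemma, the word has weight at least $\nu(G,R)$.

A \emph{sequence} is an infinite chain of steps $G_0<G_1<\cdots$ that starts at any divisor with $L(G_0)=0$. For a designed distance $\delta$, a step is \emph{good} if $\nu\ge\delta$ and \emph{bad} if $0<\nu<\delta$. The \emph{redundancy} $r(\delta)$ of the sequence is its number of bad steps. Let $D$ avoid the points used by the sequence. The improved code has one check from $L(G_{i+1})\backslash L(G_i)$ for each bad step. It has at most $r(\delta)$ independent checks and distance at least $\delta$. Majority voting corrects $\lfloor(\delta-1)/2\rfloor$ errors \cite{FR,DP}.

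\section{Improved codes along multi-point sequences}

In a one-point sequence, each block of $q+1$ steps may have bad steps at both ends. We avoid the second end by moving to a new point just before we reach it. The steps that were not taken leave an effective divisor $Y$ behind, and the following lemma bounds the loss that it causes.

\begin{lemma}\label{L:coset}
Let $R$ be a rational point and let $Y\ge0$ be disjoint from $R$. Let $G\sim(t+e-2)H-tR-Y$, with $1\le t\le q+1$. If $e\le0$, then $\nu(G,R)=0$. If $e\ge1$, then
\begin{equation}\label{E:first}
\nu(G,R)\ge te-\deg Y.
\end{equation}
If moreover $\kappa\ge1$ and $Y$ imposes $\deg Y$ independent conditions on $L((\kappa-1)H)$, then
\begin{equation}\label{E:second}
\nu(G,R)\ge(t-\kappa)e.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $G+R\sim\lambda_0R-Y$ for $\lambda_0=(t-1)q+(e-1)(q+1)$. If $e\le0$, then $\lambda_0\notin\Lambda$ and the step is trivial. Otherwise consider the $te$ numbers $\lambda=iq+j(q+1)$ with $0\le i<t$ and $0\le j<e$. Both $\lambda$ and $\lambda_0-\lambda$ are in $\Lambda$, and $\lambda_0-\lambda$ is counted by $\nu(G,R)$ if $\lambda R-Y\in\Gamma_R$. Lemma \ref{L:chain} gives \eqref{E:first}.

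Under the last assumption, the function $\phi$ in the proof of that lemma has $\phi(\lambda R)=\deg Y$ for all $\lambda\ge(\kappa-1)(q+1)$. Hence $\lambda R-Y\in\Gamma_R$ for all $\lambda\in\Lambda$ with $\lambda>(\kappa-1)(q+1)$. This includes the numbers with $\kappa\le i<t$.
\end{IEEEproof}

Let $\delta\ge2$ and let $u$ be an integer with $\sqrt\delta\le u\le q+1$. Put
\begin{align*}
v&=\lceil\delta/u\rceil, & \epsilon&=uv-\delta,\\
s&=q+1-u, & m&=(u+v-3)(q+1)-\epsilon,
\end{align*}
so that $1\le v\le u$ and $0\le\epsilon<u$. Let $M$ be the set of pairs $(t,e)$ of positive integers with $t\le q+1$, $te\ge\delta$ and $(t-1)q+(e-1)(q+1)\le m$.

\begin{theorem}\label{T:main}
Let $Q_1,\dots,Q_s$ be distinct affine rational points. Consider the sequence that runs through $-P,0,P,\dots,mP$, then takes $q+1-v$ steps at each of $Q_1,\dots,Q_s$ in turn, and then continues with steps at $P$. Its redundancy is at most
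\begin{equation}\label{E:ru}
r_u(\delta)=\delta+g-1-s(u-v)-\binom s2-|M|.
\end{equation}
The improved code has length $q^3-s$.
\end{theorem}
\begin{IEEEproof}
The divisor $G^*=mP+(q+1-v)(Q_1+\dots+Q_s)$ has $\deg(G^*-K)=uv-\epsilon=\delta$. So all steps after $G^*$ are good, and there are $l(G^*)=\delta+g-1$ nontrivial steps before it. We count good steps among the latter. Up to $mP$, each pair in $M$ gives one, by \eqref{E:first} with $Y=0$.

The steps at $Q_j$ start from divisors equivalent to
\[
(u+v+j-3)H-tQ_j-Y_j,\qquad v<t\le q+1,
\]
where $Y_j=\epsilon P+v(Q_1+\dots+Q_{j-1})$. Lemma \ref{L:coset} applies with $e=u+v+j-1-t$. If $v<t\le u+j-1$, then $te\ge v(u+j-1)$, and
\[
\nu\ge v(u+j-1)-\epsilon-v(j-1)=\delta.
\]
This gives $u-v+j-1$ good steps at $Q_j$. Summing over $j$ proves the claim.
\end{IEEEproof}

For $u=q+1$ the sequence is the one-point sequence. For $v=u-1$ and $\delta=uv$ the set $M$ is empty, and $r_u(\delta)=\delta+g-1-\binom{s+1}2$ as in \cite{BQZ}.

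For $u=q$ we recover the redundancy of \cite{DK}. To see this, write $iP+Q\sim K+dH-aP-qQ$ with $0\le a\le q$. The bound in \cite[Theorem III.3]{DK} for the step from $iP+Q$ to $(i+1)P+Q$ is
\begin{equation}\label{E:w}
w(d,a)=\begin{cases}
a\max\{0,q-1-a+d\}, & d\le a,\\
qd-a, & a\le d\le q,\\
(q+1)d-a-q, & d>q.
\end{cases}
\end{equation}
It is nondecreasing in $d$, it is zero exactly for the trivial steps, and $w(d,a)\ge qd-a$ for $1\le d\le q+1$. If $i+1=(t-1)q+(e-1)(q+1)$ with $1\le t\le q+1$ and $e\ge1$, then $w\ge te$, with equality for $d\le a$. The index $i=m$ has $(d,a)=(v,\epsilon)$. Thus $w\ge\delta$ for all $i\ge m$, while for $i<m$ we have $w\ge\delta$ exactly for the steps given by $M$. The number of steps with $0<w<\delta$ is therefore $l(mP+Q)-|M|=m+2-g-|M|=r_q(\delta)$.

For $0<c\le1$ and $\sqrt c\le\tau\le1$, let
\[
\rho(c,\tau)=\frac c\tau+\frac{c^2}{2\tau^2}+c\ln\frac{\tau^2}{c},\qquad
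\tau_c=\frac{1+\sqrt{1+8c}}4.
\]

\begin{corollary}\label{C:asym}
Let $2\le\delta<q^2$ and $c=\delta/q^2$. For $\sqrt\delta\le u\le q$,
\[
r_u(\delta)=q^2\rho(c,u/q)+O(q).
\]
The function $\rho(c,\cdot)$ has its only minimum at $\tau_c$, and $\sqrt c<\tau_c<1$. For $u=\lceil\tau_cq\rceil$,
\[
r_q(\delta)-r_u(\delta)\ge\frac\delta6\Big(1-\frac\delta{q^2}\Big)^2-O(q).
\]
\end{corollary}
\begin{IEEEproof}
Put $v'=\delta/u$. Apart from points on two diagonals, $M$ is the set of lattice points in the convex region $te\ge\delta$, $t+e\le u+v'$, $t>0$. The region lies in $[0,q]^2$, so
\[
|M|=\tfrac12(u^2-v'^2)-\delta\ln(u/v')+O(q).
\]
Substitution in \eqref{E:ru} gives $r_u(\delta)=qv'+v'^2/2+\delta\ln(u/v')+O(q)$, which is the first claim. Next, $c=2\tau_c^2-\tau_c$ and $1/2<\tau_c<1$, so $c<\tau_c^2$, and
\[
\frac{\partial\rho}{\partial\tau}=\frac{c(2\tau^2-\tau-c)}{\tau^3}
=c(\tau-\tau_c)\,\frac{2\tau+2\tau_c-1}{\tau^3}.
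\]
This locates the minimum. On $[\tau_c,1]$ the last fraction is decreasing, hence at least $1+2\tau_c$. With $1-c=(1-\tau_c)(1+2\tau_c)$ we find
\[
\rho(c,1)-\rho(c,\tau_c)\ge\frac{c(1-c)^2}{2(1+2\tau_c)}\ge\frac{c(1-c)^2}6.
\]
The derivative is bounded on $[\tau_c,1]$, so rounding $u$ costs $O(q)$.
\end{IEEEproof}

So far the points $Q_j$ were arbitrary. If they are spread over several lines, then \eqref{E:second} shows that many more steps are good. For $2\le\delta\le q^2$, let
\[
\mathcal L=\ln\big(\min\{q,\delta\}/\sqrt\delta\big)\ge0.
\]

\begin{theorem}\label{T:half}
For $2\le\delta\le q^2$ there is an explicit sequence, with an improved code of length at least $q^3-q$, such that
\[
r(\delta)\le\delta\mathcal L+O(\delta).
\]
\end{theorem}
\begin{IEEEproof}
Let $k=\lceil\sqrt\delta\rceil$. We take the sequence of Theorem \ref{T:main} for the distance $k^2$ and $u=v=k$, with the following points. Let $\xi_1,\xi_2,\dots$ be distinct elements of $\ff_{q^2}$. Divide $Q_1,\dots,Q_s$ into consecutive blocks of $k$ points, the last one possibly shorter. Label the blocks with the pairs $(\alpha,\beta)$ of positive integers, in order of increasing $\alpha+\beta$. Choose the points of block $(\alpha,\beta)$ on the line $x=\xi_\alpha$. This is possible because each of these lines has $q\ge s$ affine rational points.

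Fix $j$ and let $\mu=\lceil\sqrt{2j/k}\,\rceil$. The points $Q_1,\dots,Q_{j-1}$ are in blocks with $\alpha+\beta\le\mu+1$. So they lie on the lines with $\alpha\le\mu$, and line $\alpha$ carries $n_\alpha\le(\mu+1-\alpha)k$ of them. We interpolate one line at a time, as in the Horace method. The function $x-\xi_\alpha$ is a local parameter at the points on line $\alpha$. The conditions imposed by $Y_j=k(Q_1+\dots+Q_{j-1})$ are the first $k$ Taylor coefficients at each point. Apply them to the polynomials
\[
y^{h}(x-\xi_\alpha)^i\prod_{\alpha'<\alpha}(x-\xi_{\alpha'})^k,\qquad 0\le i<k,\ 0\le h<n_\alpha.
\]
Ordered by $(\alpha,i)$, the resulting square matrix is block triangular with invertible Vandermonde blocks. The polynomials have degree less than $(\mu+1)k$. Hence \eqref{E:second} holds at $Q_j$ with $\kappa=(\mu+1)k\le\sqrt{2jk}+2k$.

Up to $mP$ there are $l((2k-3)H)\le2k^2$ nontrivial steps. By the proof of Theorem \ref{T:main}, a bad step at $Q_j$ has $t\ge k+j$ and thus $1\le e<k$. Different steps at $Q_j$ have different $e$. The points with $j\le16k$ therefore contribute at most $16k^2$ bad steps. For $j>16k$,
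\[
t-\kappa\ge j-k-\sqrt{2jk}\ge j-2\sqrt{jk}\ge j/2.
\]
By \eqref{E:second}, there is no bad step at $Q_j$ if $j\ge2\delta$, and in any case their number is at most
\[
\frac\delta{j-2\sqrt{jk}}\le\frac\delta j+\frac{4\delta\sqrt k}{j^{3/2}}.
\]
The sum over $16k<j\le\min\{q,2\delta\}$ is at most $\delta\mathcal L+2\delta$. Thus $r(\delta)\le\delta\mathcal L+18k^2+2\delta$.
\end{IEEEproof}

\section{Classical Hermitian multi-point codes}

Theorem \ref{T:main} gives up $s$ coordinates. Places of degree three avoid this loss. Over $\ff_{q^6}$ such a place splits as $T=R_1+R_2+R_3$, where the tangent at $R_i$ cuts out $qR_i+R_{i+1}$, with indices modulo three \cite[Section 2]{KN}. In particular $(q+1)T\sim3H$. There are $(q^6+q^5-q^4-q^3)/3$ such places. Choose distinct places $T_2,\dots,T_q$ among them and put
\[
Z_{-1}=Z_0=0,\quad Z_1=Q,\quad Z_s=(s-1)T_s+Z_{s-3}.
\]
Then $\deg Z_s=\binom{s+1}2$, and $Z_s$ contains no rational point unless $s\equiv1\pmod3$.

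\begin{theorem}\label{T:classical}
Let $1\le v\le u\le q+1$ and $s=q+1-u$. If $S\ge0$ is disjoint from $Z_s$ and
\[
S\sim(u+v-3)H+Z_s-K+E
\]
for some $E\ge0$, then $\deg S\ge uv$.
\end{theorem}
\begin{IEEEproof}
We use induction on $s$, and we include the case $s=-1$, $v\le q+1$. Put $n=u+v-3$. We have
\[
\deg S=(v-s)(q+1)+\deg(Z_s+E),
\]
which settles $s=-1$ and $s=0$.

For $s=1$, let $\sigma\ge1$ be the multiplicity of $Q$ in $Z_1+E$. If $\sigma\ge q+1-v$, the same formula gives $\deg S\ge qv$. Otherwise $t=q+1-\sigma$ satisfies $v<t\le q$. Lemmas \ref{L:chain} and \ref{L:coset} give $\deg S\ge\nu(nH+\sigma Q,Q)\ge t(q+v-t)\ge qv$.

For $s\ge2$, let $T=T_s$ and let $\sigma\ge s-1$ be its multiplicity in $Z_s+E$. If $\sigma\ge q+1-v$, then
\[
S+vT\sim(n+3)H+Z_{s-3}-K+E'
\]
with $E'\ge0$. By induction $\deg S+3v\ge(u+3)v$.

Otherwise $t=q-\sigma$ satisfies $v\le t\le u$. Put $e=u+v-t$ and $G=nH+\sigma T$, so that $S\sim G-K+E''$ with $E''\ge0$ disjoint from $T$. For $0\le i<t$ and $0\le j<e$, let
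\[
A_{i,j}=(i+j)(qR_1+R_2)-iR_1.
\]
Both $H\sim qR_2+R_3$ and $H-R_1\sim qR_3$ are in $\Gamma_{R_1}$. Hence so are $A_{i,j}\sim i(H-R_1)+jH$ and
\[
G+R_1-A_{i,j}\sim A_{t-1-i,\,e-1-j}+(\sigma-1)R_2+\sigma R_3.
\]
Order the $A_{i,j}$ by increasing $i+j$ and then by decreasing $i$. Since $t<q$, each exceeds the previous one by at least $R_1$. They are supported in $T$, which is disjoint from $S$. Lemma \ref{L:chain} gives $\deg S\ge te\ge uv$.
\end{IEEEproof}

\begin{corollary}\label{C:full}
Use the notation of Theorem \ref{T:main}, and let $D$ be the sum of the affine rational points outside $Z_s$. The code $C_\Omega(D,mP+Z_s)$ has distance at least $\delta$ and redundancy at most
\[
(v-1)(q+1)+\binom u2-\epsilon=r_u(\delta)+|M|.
\]
It is contained in a code with distance at least $\delta$ and redundancy at most $r_u(\delta)$. The length is $q^3-1$ if $s\equiv1\pmod3$ and $q^3$ otherwise.
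\end{corollary}
\begin{IEEEproof}
If a nonzero differential has divisor at least $mP+Z_s-S$, for $0\le S\le D$, then the theorem applies to $S+\epsilon P$ and gives $\deg S\ge\delta$. This bounds the distance. The case $S=0$ shows that $mP+Z_s$ is nonspecial. Thus $l(mP+Z_s)=m+\binom{s+1}2+1-g$, which simplifies to the stated number.

Extend the monomial basis of $L(mP)$ to a basis of $L(mP+Z_s)$, and remove the monomials $x^{t-1}y^{e-1}$ with $(t,e)\in M$. These belong to good steps of the one-point sequence. A word of weight less than $\delta$ that satisfies the remaining checks is therefore orthogonal to $L(mP)$. It then lies in $C_\Omega(D,mP+Z_s)$ and is zero.
\end{IEEEproof}

\begin{example}
For $q=7$, $u=5$ and $\delta=20$ we obtain a $[343,309,\ge20]$ code. These are the parameters of the example in \cite{KN}. For $q=8$, $u=7$ and $\delta=19$ we have $m=61$ and $Z_2=T_2$. The space $L(61P+T_2)$ has dimension $37$, and the checks $x^4y^3$ and $x^3y^4$ can be removed. This is the last code in Table \ref{Tab:intro}.
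\end{example}

\section{Optimal sequences}

We first consider two-point sequences, those in which every $G_i$ is supported on $\{P,Q\}$. For a step at $R\in\{P,Q\}$, let $\gamma(G,R)$ be the least degree of a divisor $S\ge0$, disjoint from $P$ and $Q$, such that $S\sim G-K+E$ with $E\ge0$ disjoint from $R$. This is the quantity that the order bounds estimate \cite[Section 4]{DP}. In particular $\nu\le\gamma$, by Lemma \ref{L:chain}. A lower bound in terms of $\gamma$ therefore applies to all of these bounds. The proof below uses a bijection between orders at $P$ and orders at $Q$, modelled on the discrepancies of \cite{DP}.

\begin{theorem}\label{T:twopoint}
Let $\delta\ge2$. Every two-point sequence has at least as many nontrivial steps with $\gamma<\delta$ as the sequence $iP+Q$ has steps with $0<w<\delta$.
\end{theorem}
\begin{IEEEproof}
Suppose first that $\delta>q^2$. For a step with $\deg(G-K)<\delta$, take for $E$ a multiple of a third rational point such that $2g\le\deg(G-K+E)<\delta$. This class has no base points, so $\gamma<\delta$. There are $\delta+g-1$ nontrivial steps of this kind. As $w\ge\deg(G-K)$, the sequence $iP+Q$ has no more than that with $0<w<\delta$.

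Now let $\delta=qv-\epsilon$ with $1\le v\le q$ and $0\le\epsilon<q$. For $0\le a\le q$, let $d_a$ be the largest $d$ with $w(d,a)<\delta$. We construct a permutation $a\mapsto b$ of $\{0,\dots,q\}$ and effective divisors $S_a,E_a$, disjoint from $P$ and $Q$, with
\begin{equation}\label{E:witness}
S_a-E_a\sim d_aH-aP-bQ,\qquad\deg S_a<\delta.
\end{equation}
Put $\mu=\min\{\epsilon,v-1\}$. By \eqref{E:w} there are three cases, and the choice of $b$ is an involution in each.
\begin{enumerate}
\item If $\epsilon<a\le v$, then $d_a=v$. Take $b=v+\epsilon+1-a$.
\item If $a\le\mu$, then $d_a=v-1$. Take $b=\mu-a$.
\item Otherwise $a\ge v$ and $d_a\le a$. Take $b=a$.
\end{enumerate}

In the first two cases, $0\le a,b\le d$ for $d=d_a$. The degree $d(q+1)-a-b$ equals $\delta-1$ and $(v-1)(q+1)-\mu<\delta$, respectively. Let $f=x^ay^{d-a}+x^b$, or $f=x^d$ if $a=b=d$. Then $f$ has pole order $d(q+1)-a$ at $P$ and order $b$ at $Q$. Its other zeros form $S_a$, and $E_a=0$.

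In the third case, $e=q-1-a+d_a$ satisfies $0\le e\le q-1$ and $ae<\delta$. The line $x=0$ cuts out $P+Q+R_1+\dots+R_{q-1}$, a sum of distinct rational points. Then \eqref{E:witness} holds for
\begin{align*}
S_a&=a(R_1+\dots+R_e),\\
E_a&=(q+1-a)(R_{e+1}+\dots+R_{q-1}).
\end{align*}

For $0\le a\le q$ and $k\in\ZZ$, the divisor
\[
B_{a,k}=\big((q-3+d_a-k)(q+1)-a\big)P+\big((k+1)(q+1)-b\big)Q
\]
is equivalent to $K+S_a-E_a$. The degrees of the $B_{a,k}$ are bounded. Every integer occurs exactly once among them as a coefficient of $P$, and exactly once as a coefficient of $Q$. For a two-point divisor $G$, let $\beta(G)$ be the number of $B_{a,k}\ge G$. A step from $G$ to $G+R$ lowers $\beta$ by at most one. If it does lower $\beta$, then some $B_{a,k}-G$ is effective and disjoint from $R$, and so $\gamma(G,R)\le\deg S_a<\delta$. In sufficiently negative degree every step lowers $\beta$. Hence $\beta(G)+\deg G$ is a constant $\beta_0$ for all $G$ of sufficiently negative degree.

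Extend the given sequence backwards with trivial steps, so that it starts at such a divisor $G_0$. Since $\beta(G_i)=0$ for large $i$, at least $\beta(G_0)$ steps have $\gamma<\delta$. By the Riemann-Roch theorem, exactly $g-1-\deg G_0$ steps are trivial. So at least $\beta_0-g+1$ nontrivial steps have $\gamma<\delta$.

Finally take $G_0=i_0P+Q$ with $i_0$ sufficiently negative. Then $B_{a,k}\ge G_0$ if and only if $k\ge0$ and the coefficient of $P$ is at least $i_0$. Thus $\beta(G_0)$ counts the steps of $iP+Q$, $i\ge i_0$, with $d\le d_a$, that is, with $w<\delta$. The trivial steps are those with $w=0$. Therefore $\beta_0-g+1$ is the number of steps with $0<w<\delta$.
\end{IEEEproof}

We now allow any starting divisor and any rational points.

\begin{theorem}\label{T:lower}
Let $2\le\delta\le q^2$ and $k=\lceil\sqrt\delta\rceil$. Every sequence has
\[
r(\delta)\ge\delta-\binom{k+1}2+\sum_{z=1}^{k-1}\min\Big\{q+1,\Big\lfloor\frac{\delta-1}z\Big\rfloor\Big\}.
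\]
\end{theorem}
\begin{IEEEproof}
Consider a step from $G$ to $G+R$. Since $H\in\Gamma_R$, there are integers $z_0,\dots,z_q$ such that
\[
G+(i+1)R-jH\in\Gamma_R\iff j<z_i.
\]
Adding $qR\in\Gamma_R$ shows that $z_{i+1}\le z_i+1$, so $z_i-i$ is nonincreasing. For $\lambda=iq+j(q+1)$ we have $G+R-\lambda R\sim G+(i+1)R-(i+j)H$. Hence
\begin{equation}\label{E:nu}
\nu(G,R)=\sum_{i=0}^q\max\{0,z_i-i\}.
\end{equation}
For $z\ge1$ put $h_z(G)=l(G-(z-1)H)-l(G-zH)$. Adding $R$ to $G-zH$ a total of $q+1$ times, we find
\begin{equation}\label{E:h}
h_z(G)=|\{i: z_i>z\}|.
\end{equation}

Call $z_0$ the \emph{level} of the step. The step raises $l(G-jH)$ exactly for $j<z_0$. So it is nontrivial if and only if $z_0\ge1$, and in that case it raises $h_{z_0}$ by one and leaves the other $h_z$ unchanged. Along the sequence, each $h_z$ grows from $0$ to $q+1$. Thus there are $q+1$ steps of each level $z\ge1$, and $h_z(G)$ is the number of them that precede $G$.

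Take the $b$-th step of level $z$. By \eqref{E:h}, exactly $b-1$ indices have $z_i>z$. Let $p$ be the largest index with $p<z_p\le z$. It exists because $z_0=z$. In \eqref{E:nu}, the terms with $i<p$ are at most $z$. Those with $i\ge p$ are at most $z-p$, and they are nonzero only if $i=p$ or $z_i>z$. Therefore
\[
\nu(G,R)\le pz+(z-p)b\le z\max\{z,b\}.
\]
For $z<k$ we have $z^2<\delta$, and the step is bad whenever $zb<\delta$. This accounts for the sum in the theorem.

Now take the first good step of level at least $k$. All earlier steps of level at least $k$ are bad. By \eqref{E:h} and \eqref{E:nu}, their number is
\begin{align*}
\sum_{z\ge k}h_z(G)&=\sum_{i=0}^q\max\{0,z_i-k\}\\
&\ge\nu(G,R)-\sum_{i=0}^{k}(k-i)\ge\delta-\binom{k+1}2.
\end{align*}
\end{IEEEproof}

\begin{corollary}\label{C:opt}
Let $2\le\delta\le q^2$ and $c=\delta/q^2$. The least redundancy of a two-point sequence is $r_q(\delta)$. Let $r^*(\delta)$ be the least redundancy of any sequence. Then
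\[
r_q(\delta)=2\delta\mathcal L+O(\delta),\qquad r^*(\delta)=\delta\mathcal L+O(\delta).
\]
In particular $r^*(\delta)/r_q(\delta)\to1/2$ as $\delta\to\infty$ and $c\to0$. For $\delta\ge q$, moreover,
\[
\frac{3c}2+\frac c2\ln\frac1c-O\Big(\frac1q\Big)\le\frac{r^*(\delta)}{q^2}\le\rho(c,\tau_c)+O\Big(\frac1q\Big).
\]
\end{corollary}
\begin{IEEEproof}
The first claim combines Theorem \ref{T:twopoint} with the case $u=q$ of Theorem \ref{T:main}. In \eqref{E:w}, the steps with $d\le a$ and $0<w<\delta$ correspond to the pairs $1\le t\le q$, $1\le e\le q-1$ with $te<\delta$. There are $2\delta\mathcal L+O(\delta)$ such pairs. The other steps with $w<\delta$ have $0\le a<d<\delta/(q-1)$, and there are $O(\delta)$ of them.

Comparing the sum in Theorem \ref{T:lower} with an integral, that bound equals $\delta\mathcal L+O(\delta)$ for $\delta\le q$, and $\delta\mathcal L+3\delta/2+O(q)$ for $\delta\ge q$. The upper bounds are Theorem \ref{T:half} and Corollary \ref{C:asym}.
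\end{IEEEproof}

\section{Numerical Results}

Table \ref{Tab:64} evaluates \eqref{E:ru} over $\ff_{64}$ and compares it with the improved codes listed in \cite{DK}. By Corollary \ref{C:full}, the multi-point codes have length $512$, except that the length is $511$ for $\delta=9$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}rccccc@{}}
\toprule
$\delta$ & One-point & Two-point & Multi-point & $u$ & Gain\\
\midrule
9 & 20 & 20 & 17 & 5 & 3\\
11 & 24 & 23 & 21 & 6 & 2\\
13 & 28 & 27 & 26 & 7 & 1\\
15 & 30 & 29 & 28 & 6 & 1\\
17 & 35 & 35 & 32 & 6 & 3\\
19 & 39 & 37 & 35 & 7 & 2\\
21 & 41 & 39 & 39 & 7 & 0\\
23 & 43 & 42 & 41 & 6 & 1\\
25 & 47 & 47 & 44 & 7 & 3\\
27 & 50 & 48 & 47 & 7 & 1\\
29 & 53 & 50 & 50 & 6 & 0\\
31 & 55 & 54 & 53 & 7 & 1\\
\bottomrule
\end{tabular}
\caption{Redundancy of improved Hermitian codes over $\ff_{64}$}
\label{Tab:64}
\end{table}

Table \ref{Tab:asym} gives the limit of the redundancy divided by $q^2$, for fixed $c=\delta/q^2$. Its columns are $\rho(c,1)$ for the codes of \cite{DK}, $\rho(c,\sqrt c)$ for the parameters of \cite{BQZ}, $\rho(c,\tau_c)$ for Theorem \ref{T:main}, and the lower bound in Corollary \ref{C:opt}.

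\begin{table}[ht]
\centering
\begin{tabular}{@{}ccccc@{}}
\toprule
$c$ & Two-point & Pure gaps & Multi-point & Lower bound\\
\midrule
0.10 & 0.3353 & 0.3662 & 0.3086 & 0.2651\\
0.25 & 0.6278 & 0.6250 & 0.5890 & 0.5483\\
0.50 & 0.9716 & 0.9571 & 0.9437 & 0.9233\\
0.75 & 1.2470 & 1.2410 & 1.2381 & 1.2329\\
\bottomrule
\end{tabular}
\caption{Asymptotic redundancy divided by $q^2$}
\label{Tab:asym}
\end{table}

For $c=1-\eta$ with $\eta\to0$, the four columns lie below the Goppa value $c+1/2$ by amounts asymptotic to $\eta^3/6$, $\eta^2/8$, $\eta^2/6$ and $\eta^2/4$. Thus the saving obtained here has the best possible order of magnitude in this range as well. We have not determined the best constant between $1/6$ and $1/4$, or the exact limit of $r^*(\delta)/q^2$ for fixed $0<c<1$.

\end{document}
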